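\documentclass[a4paper,11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{Thm}{Theorem}[section]
\newtheorem{Lem}[Thm]{Lemma}
\newtheorem{Cor}[Thm]{Corollary}
\theoremstyle{definition}
\newtheorem{Def}[Thm]{Definition}
\newtheorem{Not}[Thm]{Notation}
\newtheorem{Rem}[Thm]{Remark}
\newcommand{\RR}{\mathbb R}
\newcommand{\F}{\mathcal F}
\newcommand{\B}{\mathcal B}
\newcommand{\St}{\mathcal S}
\newcommand{\Ov}{\mathcal O}
\newcommand{\Diff}{\operatorname{Diff}}
\newcommand{\vol}{\operatorname{vol}}
\newcommand{\grad}{\operatorname{grad}}
\newcommand{\id}{\mathrm{id}}
\newcommand{\eps}{\varepsilon}
\begin{document}

\title{On the homotopy type of the spaces of functions\\ with prescribed moments}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Let $M$ be a closed connected manifold of dimension at least two. Consider smooth functions on $M$ with finitely many prescribed moments, for example functions orthogonal to all Laplace eigenfunctions below a given eigenvalue. On the circle such conditions force many zeros and critical points, by the Sturm--Hurwitz theorem. We prove that on $M$ they satisfy the relative parametric $h$-principle: apart from an evident condition on the range, they put no topological restriction on functions or on families of functions. It follows that the convex embeddings of $S^n$, $n\ge2$, with a prescribed positive Gauss curvature function form a space weakly equivalent to $\Diff(S^n)$. We also find the weak homotopy types of the equilibrium classes of homogeneous star bodies and of convex bodies obeying an explicit slope bound. In particular, these classes are connected in $\RR^3$, and the class of G\"omb\"oc shapes has the weak homotopy type of $S^2$. Finally, in every dimension $d\ge3$ we realize every odd number as the number of barycentric hyperplanes through the centroid of a convex body.

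\smallskip
{\bf Key words:} Sturm--Hurwitz theorem, $h$-principle, spaces of Morse functions, Minkowski problem, equilibria of convex bodies.

{\bf MSC-class:} 58D15, 58E05, 53C42, 52A20, 57R45
\end{abstract}

\section{Introduction}

By the Sturm--Hurwitz theorem, a nonzero function on the circle that is orthogonal to all harmonics of order less than $k$ changes sign at least $2k$ times. Arnold asked what remains of this phenomenon on manifolds of higher dimension (see \cite{Ar}). In its topological form the problem has two parts:
\begin{itemize}
\item[1)] to decide which topological types of functions are compatible with finitely many orthogonality conditions;
\item[2)] to describe the space of solutions of a given type, and first of all to decide when two solutions can be deformed into each other.
\end{itemize}

On the circle the restrictions have well-known geometric forms. The radius of curvature of an oval, as a function of the normal, is orthogonal to $\cos$ and $\sin$. Hence an oval has at least four vertices. The cube of the radial function of a convex plate, measured from the centroid, satisfies the same conditions. Hence a homogeneous plate has at least four equilibria, and at least three of its chords are bisected by the centroid. For a converse to the Sturm--Hurwitz theorem see \cite{Ta}.

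In higher dimensions these statements have been examined one at a time. Lewy \cite{Le} found spherical harmonics of high degree with two or three nodal domains. Gluck \cite{Gl} proved that every positive function on $S^n$, $n\ge2$, is the Gauss curvature of a convex embedding. V\'arkonyi and Domokos \cite{VD}, answering a question of Arnold, constructed a homogeneous convex body in $\RR^3$ with two equilibria, the G\"omb\"oc. They also showed that all numbers $S,U\ge1$ of stable and unstable equilibria occur. Finer classes of bodies were realized in \cite{DLS}, and certain transitions between classes in \cite{DHL}. Myroshnychenko, Tatarko and Yaskin \cite{MTY} answered questions of Gr\"unbaum and Loewner on barycentric sections in dimensions $d\ge5$. All of these are existence theorems. We know of no earlier result on part 2).

We solve both parts for every closed connected manifold of dimension at least two. Let $\Phi$ be the vector of moments, and let $\F$ be any diffeomorphism-invariant space of functions whose ranges allow the value $\Phi=c$. We prove that there is a weak homotopy equivalence
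\begin{equation}\label{eq:main}
\F\cap\Phi^{-1}(c)\ \sim\ \F .
\end{equation}
This is an $h$-principle in the sense of \cite{Gr}. It reduces the deformation problem to the topology of diffeomorphism groups and of spaces of Morse functions. For Morse functions on surfaces, that topology is described by the connectedness theorem of Matveev and Zieschang (see \cite{Ku1}) and by Kudryavtseva's complexes of framed Morse functions \cite{Ku2,Ku3}.

The idea of rearranging a single function by a diffeomorphism goes back to Gluck \cite{Gl} and to the approximation lemma of Kazdan and Warner \cite{KW}. Two further things are needed in families. The rearrangement must be switched on continuously without losing control of the moments, and the approximate solution must be corrected exactly and continuously. We obtain the first by moving a prescribed fraction of every small cube. We obtain the second by reserving, in advance, a region that the rearrangement does not touch.

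One application is incomplete. For homogeneous \emph{convex} bodies we determine the homotopy type only under a bound on the slope of the boundary. Without the bound we obtain only a retraction statement (see Remark \ref{rem:short}).

In \S\ref{sec:res} we state the results. In \S\ref{sec:rearr} we construct the rearranging diffeomorphisms, and in \S\ref{sec:proof} we prove \eqref{eq:main}. The geometric theorems are proved in \S\ref{sec:geom}.

\section{Precise statements of the main results}\label{sec:res}

All spaces of smooth maps carry the $C^\infty$-topology. We write $\Diff^0(M)$ for the identity component of $\Diff(M)$.

\subsection{Functions with prescribed moments}

\begin{Def}\label{def:adm}
Let $M$ be a closed connected Riemannian manifold of dimension $n\ge2$.

(A) A smooth map $\psi=(\psi_1,\dots,\psi_N)\colon M\to\RR^N$ is \emph{locally independent} if no nontrivial linear combination of the $\psi_i$ vanishes on a nonempty open set. We fix such a map and put
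$$\Phi(f)=\int_M f\psi\in\RR^N .$$

(B) Let $c\in\RR^N$. A function $f\in C^\infty(M)$ is \emph{$c$-admissible} if there is a continuous function $g$ with
$$\min f<g<\max f\quad\text{on }M,\qquad \Phi(g)=c .$$
\end{Def}

Admissibility depends only on the range of $f$. Every function that changes sign is $0$-admissible (take $g=0$). If $\int\psi=0$, then every nonconstant function is $0$-admissible (take $g$ constant).

\begin{Thm}\label{thm:h}
{\rm(A)} Let $X$ be a compact metric space and $A\subset X$ a closed subset. Let $f_x$, $x\in X$, be a continuous family of $c$-admissible functions with $\Phi(f_x)=c$ for $x\in A$. Then there is a continuous family $\varphi_{x,\sigma}\in\Diff^0(M)$, $(x,\sigma)\in X\times[0,1]$, such that
$$\varphi_{x,\sigma}=\id\ \text{ if }\sigma=0\text{ or }x\in A,\qquad \Phi(f_x\circ\varphi_{x,1})=c\ \text{ for all }x\in X .$$

{\rm(B)} Let $\F\subset C^\infty(M)$ be any $\Diff^0(M)$-invariant set of nonconstant functions, and let $\F^{\rm adm}$ be the set of its $c$-admissible members. Then $\F\cap\Phi^{-1}(c)\subset\F^{\rm adm}$, and this inclusion is a weak homotopy equivalence.

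{\rm(C)} In {\rm(A)}, suppose that $c=0$ and that $\psi$ and all $f_x$ are odd with respect to a free isometric involution $\iota$. Then the $\varphi_{x,\sigma}$ can be chosen to commute with $\iota$.
\end{Thm}

Any finite linearly independent set of Laplace eigenfunctions is locally independent. Indeed, powers of the Laplacian separate the eigenvalues on an open set, and eigenfunctions have the unique continuation property. We obtain the following answer to the problem of \S1.

\begin{Cor}
Let $\lambda\ge0$. Every smooth sign-changing function on $M$ becomes orthogonal to all eigenfunctions with eigenvalue at most $\lambda$ after composition with a suitable element of $\Diff^0(M)$. In every $\Diff^0(M)$-invariant space of sign-changing functions, the functions with this orthogonality property form a weakly equivalent subspace.
\end{Cor}

\subsection{Convex hypersurfaces and homogeneous bodies}

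An \emph{ovaloid} is a smooth closed convex hypersurface in Euclidean space with positive Gauss--Kronecker curvature.

\begin{Not}\label{not}
(A) For a smooth function $\kappa>0$ on $S^n$, let $E_\kappa$ be the space of embeddings $e\colon S^n\to\RR^{n+1}$ onto ovaloids whose curvature at $e(u)$ equals $\kappa(u)$ for every $u$.

(B) A \emph{type} is a set $\F$ of nonconstant smooth functions on $S^{d-1}$, $d\ge3$, that is invariant under $\Diff^0(S^{d-1})$ on the right and under increasing diffeomorphisms of $\RR$ on the left. An example is the set of Morse functions with given numbers of critical points of each index. For $d=3$, let $\F_{S,U}$ be the set of Morse functions with $S$ minima and $U$ maxima.

(C) Let $\Ov(\F)$ be the space of ovaloids in $\RR^d$ whose curvature, as a function of the outer normal, belongs to $\F$.

(D) Let $\St(\F)$ be the space of star bodies $K=\{ru:0\le r\le\rho(u)\}$ with centroid at the origin and with positive radial function $\rho\in\F$. Let $\B(\F)\subset\St(\F)$ consist of the bodies bounded by ovaloids. Let $\B^\circ(\F)\subset\B(\F)$ consist of those which satisfy
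\begin{equation}\label{eq:slope}
|\grad\log\rho|^2<\frac1{d+2}.
\end{equation}
\end{Not}

The equilibria of a homogeneous convex body are the critical points of $\rho$. Thus $\B(\F_{S,U})$ is the smooth part of the class $\{S,U\}$ of \cite{VD}. The quantity $|\grad\log\rho|$ is the tangent of the angle between the radius vector and the normal. For $d=3$, condition \eqref{eq:slope} therefore allows angles up to $24^\circ$. For convex bodies it holds whenever $\max\rho/\min\rho<\sqrt{(d+3)/(d+2)}$.

\begin{Thm}\label{thm:mink}
{\rm(A)} For $n\ge2$ and every smooth $\kappa>0$ on $S^n$, the map $E_\kappa\to\Diff(S^n)$ that sends an embedding to its Gauss map is a weak homotopy equivalence.

{\rm(B)} For every type $\F$, the curvature map $\Ov(\F)\to\F$ is a weak homotopy equivalence.
\end{Thm}

For smooth $\kappa$, Gluck's theorem is the statement $E_\kappa\ne\varnothing$.

\begin{Thm}\label{thm:eq}
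For every type $\F$, the maps $\St(\F)\to\F$ and $\B^\circ(\F)\to\F$, $K\mapsto\rho$, are weak homotopy equivalences. Consequently $\B(\F)\to\F$ is split surjective on homology, and on homotopy groups based at points of $\B^\circ(\F)$.
\end{Thm}

\begin{Rem}\label{rem:short}
We do not prove that an arbitrary convex body can be deformed, within its equilibrium class, to one satisfying \eqref{eq:slope}. In particular, the connectedness of the whole of $\B(\F_{S,U})$ is not established here. Theorems \ref{thm:h} and \ref{thm:mink} have no such restriction.
\end{Rem}

\begin{Cor}\label{cor:types}
Let $Y(\F)$ denote any one of $\Ov(\F)$, $\St(\F)$, $\B^\circ(\F)$.

{\rm(A)} For $n=2,3$ the space $E_\kappa$ is weakly equivalent to $O(n+1)$. In particular, two convex embeddings with the same curvature function and the same orientation are isotopic through convex embeddings with that curvature function.

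{\rm(B)} All the spaces $Y(\F_{S,U})$, $S,U\ge1$, are path-connected. If $S+U\ge3$, the finite covering of $Y(\F_{S,U})$ obtained by numbering the critical points is weakly equivalent to $\RR P^3\times\mathbb K$. Here $\mathbb K$ is the finite complex of framed Morse functions of {\rm\cite{Ku2}}.

{\rm(C)} Let $\F$ consist of the Morse functions on $S^{d-1}$ with two critical points. Then $Y(\F)$ is weakly equivalent to a bundle over $S^{d-1}$ whose fibre has the weak homotopy type of the pseudoisotopy space of $S^{d-2}$. Hence $Y(\F)\sim S^{d-1}$ for $d=3,4$, and $Y(\F)$ is connected for $d\ge7$.
\end{Cor}

Let $K\subset\RR^d$ be a convex body with centroid at the origin. A hyperplane $u^\perp$ is \emph{barycentric} if the centroid of $K\cap u^\perp$ is also the origin. Consider the odd function
$$V_K(u)=\vol\{x\in K:\langle x,u\rangle\ge0\}-\tfrac12\vol K$$
on $S^{d-1}$. Its gradient is $\int_{K\cap u^\perp}x\,dx$. So barycentric hyperplanes correspond to antipodal pairs of critical points of $V_K$ (compare \cite{PTW}).

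\begin{Thm}\label{thm:bar}
Let $d\ge3$, and let $f$ be an odd Morse function on $S^{d-1}$. There is a smooth convex body $K$ with centroid at the origin such that $V_K$ is a Morse function with the same number of critical points of each index as $f$. In particular, for every odd $k\ge1$ some convex body in $\RR^d$ has exactly $k$ barycentric hyperplanes through its centroid.
\end{Thm}

Gr\"unbaum asked whether there are always at least $d+1$ such hyperplanes, and Loewner asked for their least number. The case $k=1$, $d\ge5$ of Theorem \ref{thm:bar} is the result of \cite{MTY}, where $d=3,4$ were left open. We cannot exclude that the case $k=1$ in these two dimensions has since been observed elsewhere, and we claim no priority for it.

\section{Construction of the rearranging diffeomorphisms}\label{sec:rearr}

Let $U\subset M$ be a union of finitely many disjoint smoothly embedded closed balls. Put $W=M\setminus U$ and fix points $p_1,\dots,p_L\in W$. Let
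$$\Delta=\{(t_0,\dots,t_L):t_l\ge0,\ \textstyle\sum t_l=1\},\qquad e_0=(1,0,\dots,0).$$
We read a map $w\colon M\to\Delta$ as an instruction. Near a point $q$, the fraction $w_0(q)$ of the volume is to stay in place, and the fraction $w_l(q)$ is to be sent to $p_l$.

\begin{Lem}\label{lem:rearr}
Let $\mathcal K\subset C^0(M)$ and $\mathcal W\subset C^0(M,\Delta)$ be compact, and let $\eps>0$. There is a continuous map $w\mapsto\eta[w]$ from $C^0(M,\Delta)$ to $\Diff^0(M)$ with the following properties. Each $\eta[w]$ is the identity on $U$, we have $\eta[e_0]=\id$, and
\begin{equation}\label{eq:approx}
\Bigl|\int_W(f\circ\eta[w])\,\psi-\int_W\Bigl(w_0f+\sum_{l=1}^Lw_lf(p_l)\Bigr)\psi\Bigr|<\eps
\end{equation}
for all $f\in\mathcal K$ and $w\in\mathcal W$.
\end{Lem}

\begin{proof}
The construction depends on a small number $\tau>0$.

{\it Step 1} (cubes). Every point of $M$ has a chart in which the volume is Lebesgue measure. Using fine grids in such charts and shrinking their cells slightly, choose disjoint closed coordinate cubes
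$$Q_1,\dots,Q_J\subset W\setminus\{p_1,\dots,p_L\}$$
of diameter less than $\tau$ that cover $W$ up to volume $\tau$. Choose points $q_j\in Q_j$.

Identify $Q_j$ affinely with $[0,1]\times[0,1]^{n-1}$. For small $\varrho>0$ the cubes extend to disjoint boxes
$$R_j=[0,1+\varrho]\times[0,1]^{n-1}\subset W\setminus\{p_1,\dots,p_L\}.$$
Fix disjoint nondegenerate closed intervals $I_1<\dots<I_L$ in $(1,1+\varrho)$. Put $E_{j,l}=I_l\times[0,1]^{n-1}\subset R_j$.

{\it Step 2} (a family of diffeomorphisms of an interval). For $t\in\Delta$ put $T_l=t_0+\dots+t_l$. Consider increasing diffeomorphisms $k$ of $[0,1+\varrho]$, equal to the identity near the endpoints, such that
\begin{equation}\label{eq:k}
k(r)=r\ \text{ for }r\le T_0-\tau,\qquad k\bigl([T_{l-1}+\tau,\,T_l-\tau]\bigr)\subset I_l\ \text{ for }1\le l\le L .
\end{equation}
Some of these intervals may be empty. For fixed $t$, the set of such $k$ is convex.

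The intervals in \eqref{eq:k} are disjoint and come in the same order as their targets. So for each $t$ there is a $k$ satisfying \eqref{eq:k} with $\tau/2$ in place of $\tau$. This $k$ satisfies \eqref{eq:k} for all nearby $t$. Near $t=e_0$ the identity satisfies \eqref{eq:k}. A finite partition of unity on $\Delta$ now gives a continuous family $k_t$ satisfying \eqref{eq:k}, with $k_{e_0}=\id$.

{\it Step 3} (definition of $\eta[w]$). Choose a smooth function $b\colon[0,1]^{n-1}\to[0,1]$ that vanishes near the boundary and equals $1$ outside a set of measure $\tau$. Define $\xi[w]$ on $R_j$ by
$$\xi[w](r,z)=\bigl((1-b(z))\,r+b(z)\,k_{w(q_j)}(r),\ z\bigr),$$
and as the identity outside the boxes. This is a diffeomorphism of $M$ that depends continuously on $w$.

The open set $W'=W\setminus\bigcup Q_j$ is connected, since it is the complement of finitely many disjoint embedded balls and cubes and $n\ge2$. It contains the points $p_l$ and the disjoint boxes $E_{j,l}$. Hence there is a diffeomorphism $\theta$, compactly supported in $W'$, that maps each $E_{j,l}$ into the $\tau$-neighbourhood of $p_l$. To construct it, first move the centres of the $E_{j,l}$, one after another, to distinct points of these neighbourhoods. This is possible because $W'$ stays connected when finitely many points are removed. Then precompose with a diffeomorphism that shrinks each box sufficiently towards its centre. Put
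$$\eta[w]=\theta\circ\xi[w]\circ\theta^{-1}.$$
This map is the identity on $U$, and $\eta[e_0]=\id$. Since $C^0(M,\Delta)$ is convex, $\eta[w]\in\Diff^0(M)$.

{\it Step 4} (the estimate). The map $\theta$ fixes every $Q_j$ pointwise. By \eqref{eq:k}, outside a set of volume at most $(2L+3)\tau\vol Q_j$, the cube $Q_j$ splits into parts $Q_{j,0},\dots,Q_{j,L}$ such that:
\begin{itemize}
\item $|\vol Q_{j,l}-w_l(q_j)\vol Q_j|\le(2L+3)\tau\vol Q_j$;
\item $\eta[w]$ is the identity on $Q_{j,0}$;
\item for $l\ge1$, $\eta[w]$ maps $Q_{j,l}$ into the $\tau$-neighbourhood of $p_l$.
\end{itemize}
The families $\mathcal K$ and $\mathcal W$ are bounded and equicontinuous, and $L$ is fixed. Hence both integrals in \eqref{eq:approx} differ from the sum
$$\sum_j\vol Q_j\,\Bigl(w_0(q_j)f(q_j)+\sum_{l\ge1}w_l(q_j)f(p_l)\Bigr)\psi(q_j)$$
by quantities that tend to $0$ with $\tau$, uniformly in $f$ and $w$. It remains to take $\tau$ small.
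\end{proof}

\begin{Rem}\label{rem:odd}
Suppose that $U$ and $\{p_1,\dots,p_L\}$ are invariant under a free isometric involution $\iota$, and that $\psi$ is odd. Then $\eta[w]$ can be made to commute with $\iota$, with \eqref{eq:approx} holding whenever $f$ and $w_0f+\sum w_lf(p_l)$ are odd.

Indeed, choose the boxes in disjoint pairs $R_j,\iota R_j$. Define $\xi[w]$ on $R_j$ as above, and on $\iota R_j$ by conjugation with $\iota$. Build $\theta$ from diffeomorphisms supported in a ball disjoint from its $\iota$-image, repeating each of them on that image. Both integrands in \eqref{eq:approx} are then even. So the estimate on $Q_j$ gives the estimate on $\iota Q_j$.
\end{Rem}

\section{Proof of the $h$-principle}\label{sec:proof}

We shall use the following consequence of local independence. If $\chi\ge0$ is bounded and measurable, and is positive on a nonempty open set, then the matrix $\int\chi\,\psi\psi^T$ is positive definite.

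\begin{proof}[Proof of Theorem \ref{thm:h}]
The order of the choices matters. The region $U$ and the tolerance $\delta$ are fixed before Lemma \ref{lem:rearr} is applied.

{\it Step 1} (the target points). By admissibility and compactness, there are a finite open cover $\{X_i\}$ of $X$, continuous functions $g_i$ with $\Phi(g_i)=c$, points $p_i^\pm\in M$, and a number $\beta>0$ such that
\begin{equation}\label{eq:margin}
f_x(p_i^-)+\beta\le g_i\le f_x(p_i^+)-\beta\qquad\text{for }x\in X_i .
\end{equation}
Let $p_1,\dots,p_L$ be a list of all the points $p_i^\pm$.

{\it Step 2} (the reserved region and the weights). No $f_x$ is constant. By compactness there is a finite set $Z\subset M\setminus\{p_1,\dots,p_L\}$ such that each $df_x$ is nonzero at some point of $Z$. Let $U$ be the union of the closed balls of a small radius centred at the points of $Z$, and let $W=M\setminus U$. For $x\in X_i$ put
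$$a_i(x)=\Bigl(\int_W\psi\psi^T\Bigr)^{-1}\int_U(g_i-f_x)\psi,\qquad g_{i,x}=g_i+\langle a_i(x),\psi\rangle .$$
Then
$$\int_Wg_{i,x}\psi+\int_Uf_x\psi=\Phi(g_i)=c .$$

As the radius tends to zero, $a_i(x)\to0$ uniformly. Fix the radius so small that the balls are disjoint, miss the points $p_l$, and $|\langle a_i(x),\psi\rangle|<\beta$ for all $i$ and $x\in X_i$. By \eqref{eq:margin}, $g_{i,x}(q)$ is a convex combination of $f_x(p_i^-)$ and $f_x(p_i^+)$, with coefficients continuous in $(x,q)$. Combine these coefficients by a partition of unity subordinate to $\{X_i\}$. We obtain continuous functions $v_1,\dots,v_L\colon X\times M\to[0,1]$ with sum $1$ such that
\begin{equation}\label{eq:formal}
\int_W\Bigl(\sum_{l}v_l(x,\cdot)f_x(p_l)\Bigr)\psi+\int_Uf_x\psi=c\qquad\text{for all }x\in X .
\end{equation}

{\it Step 3} (exact correction inside $U$). Choose a smooth function $\chi\ge0$ that is supported in the interior of $U$ and positive on $Z$. For $a\in\RR^N$, let $\zeta_{x,a}$ be the time-one map of the vector field $\chi\,\langle a,\psi\rangle\grad f_x$. Put
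$$G(x,a)=\int_U(f_x\circ\zeta_{x,a}-f_x)\,\psi .$$
The maps $G$ and $\partial_aG$ are continuous, $G(x,0)=0$, and the matrix
$$\Lambda_x=\partial_aG(x,0)=\int\chi\,|\grad f_x|^2\,\psi\psi^T$$
is positive definite.

Since $X$ is compact, there is $\delta>0$ with the following property. For $|y|\le\delta$ and all $x$, the map $a\mapsto a-\Lambda_x^{-1}(G(x,a)-y)$ is a uniform contraction of a fixed small ball about $0$. Its fixed point $a(x,y)$ is continuous in $(x,y)$, and
\begin{equation}\label{eq:corr}
G(x,a(x,y))=y,\qquad a(x,0)=0 .
\end{equation}

{\it Step 4} (rearrangement outside $U$). Put
$$s(x)=\min\{1,\ 2|\Phi(f_x)-c|/\delta\}.$$
Then $s=0$ on $A$, and $(1-s(x))\,|\Phi(f_x)-c|\le\delta/2$ for all $x$. Define $w^{x,\sigma}\colon M\to\Delta$ by
$$w_0^{x,\sigma}=1-\sigma s(x),\qquad w_l^{x,\sigma}=\sigma s(x)\,v_l(x,\cdot)\quad(l\ge1).$$
Apply Lemma \ref{lem:rearr} to the compact families $\{f_x\}$ and $\{w^{x,\sigma}\}$, with $\eps=\delta/2$. Write $\eta_{x,\sigma}=\eta[w^{x,\sigma}]$. By \eqref{eq:approx} and \eqref{eq:formal},
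$$\bigl|\Phi(f_x\circ\eta_{x,1})-(1-s(x))\Phi(f_x)-s(x)c\bigr|<\delta/2 .$$
Therefore the continuous function $y(x)=c-\Phi(f_x\circ\eta_{x,1})$ satisfies $|y(x)|\le\delta$. For $x\in A$ we have $\eta_{x,\sigma}=\id$ and $y(x)=0$.

{\it Step 5} (proof of (A)). Put
$$\varphi_{x,\sigma}=\eta_{x,\sigma}\circ\zeta_{x,\,\sigma a(x,y(x))}.$$
This is the identity if $\sigma=0$ or $x\in A$. The first factor is the identity on $U$, and the second is the identity on $W$. So their effects on $\Phi$ add, and \eqref{eq:corr} gives
$$\Phi(f_x\circ\varphi_{x,1})=\Phi(f_x\circ\eta_{x,1})+G\bigl(x,a(x,y(x))\bigr)=c .$$

{\it Step 6} (proof of (B)). Let $f$ be nonconstant with $\Phi(f)=c$. We check that $f$ is admissible. The open set $\{\min f<f<\max f\}$ is nonempty because $M$ is connected. Choose a nonzero smooth function $\chi'\ge0$ with compact support in it. Put $m=(\min f+\max f)/2$ and
$$g=(1-\eps)f+\eps m+\chi'\langle a_\eps,\psi\rangle ,$$
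where $a_\eps=O(\eps)$ is determined by the equation $\Phi(g)=c$. For small $\eps>0$ we have $\min f<g<\max f$, as required.

Now apply (A) with $(X,A)=(D^k,S^{k-1})$, $k\ge0$. Every map of this pair to $(\F^{\rm adm},\F\cap\Phi^{-1}(c))$ is homotopic, relative to $S^{k-1}$, to a map into $\F\cap\Phi^{-1}(c)$. So the inclusion is a weak homotopy equivalence.

{\it Step 7} (proof of (C)). In Step 1 take $g_i=0$ and $p_i^-=\iota p_i^+$. In Steps 2 and 3 take $Z$, $U$ and $\chi$ to be $\iota$-invariant. The functions $g_{i,x}$ are odd, and hence so is $\sum v_l(x,\cdot)f_x(p_l)$. The vector field of Step 3 is $\iota$-invariant. The function $w_0^{x,\sigma}$ is constant on $M$, so Remark \ref{rem:odd} applies in Step 4. Both factors of $\varphi_{x,\sigma}$ then commute with $\iota$.
\end{proof}

\section{Proofs of the geometric theorems}\label{sec:geom}

In this section $M$ is the unit sphere, $\psi(u)=u$ and $c=0$. The map $\psi$ is locally independent, and every nonconstant function is admissible.

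We shall use an elementary \emph{absorption principle}. Suppose that a continuous semiflow on a space $Y$ preserves a subspace $Y'$ and carries every compact subset of $Y$ into $Y'$ in finite time. Then $Y'\subset Y$ is a weak equivalence, because the semiflow compresses every map $(D^k,S^{k-1})\to(Y,Y')$ into $Y'$ through maps of pairs. For example, let $\F$ be a type and let $\F_+$ be the set of its positive members. Adding constants shows that $\F_+\subset\F$ is a weak equivalence.

\begin{proof}[Proof of Theorem \ref{thm:mink}]
We use the smooth solution of the Minkowski problem \cite{CY}. A smooth function $F>0$ on $S^n$ is the reciprocal curvature of an ovaloid, as a function of the outer normal, if and only if $\Phi(F)=0$. The ovaloid is unique up to translation.

Its support function $h$, normalized by $\Phi(h)=0$, solves $\det(\nabla^2h+hI)=F$ and depends continuously on $F$. Indeed, the linearized operator is elliptic and self-adjoint, and its kernel consists of the linear functions \cite{CY}. So the inverse function theorem applies in each H\"older norm.

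(A) An embedding onto an ovaloid is determined by its image and its Gauss map $\nu$. Hence $E_\kappa$ is homeomorphic to $\RR^{n+1}\times D_\kappa$, where
$$D_\kappa=\{\nu\in\Diff(S^n):\Phi(1/(\kappa\circ\nu^{-1}))=0\}.$$
If $\kappa$ is constant, then $D_\kappa=\Diff(S^n)$. Otherwise let $x\mapsto\nu_x$ be a map $(D^k,S^{k-1})\to(\Diff(S^n),D_\kappa)$. Apply Theorem \ref{thm:h}(A) to $f_x=1/(\kappa\circ\nu_x^{-1})$. The homotopy $\varphi_{x,\sigma}^{-1}\circ\nu_x$ is stationary on $S^{k-1}$ and ends in $D_\kappa$.

(B) The space $\Ov(\F)$ is homeomorphic to $\RR^d\times(\F^*\cap\ker\Phi)$, where $\F^*=\{1/\kappa:\kappa\in\F_+\}$. Apply Theorem \ref{thm:h}(B) to $\F^*$, which is homeomorphic to $\F_+$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:eq}]
{\it Step 1} (star bodies). Put $p=d+1$. The centroid is at the origin if and only if $\Phi(\rho^p)=0$. This linearization was used for G\"omb\"oc shapes by Sloan \cite{Sl}. The map $\rho\mapsto\rho^p$ is a homeomorphism of $\F_+$ that takes $\St(\F)$ onto $\F_+\cap\ker\Phi$. By Theorem \ref{thm:h}(B), $\St(\F)\to\F_+$ is a weak equivalence.

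{\it Step 2} (convex bodies). The semiflow
$$\rho_t=(\rho^p+t)^{1/p},\qquad t\ge0,$$
preserves $\St(\F)$. As $t\to\infty$ we have $t^{-1/p}\rho_t\to1$ in $C^\infty$, uniformly on compact families. So every compact subset of $\St(\F)$ is carried into $\B^\circ(\F)$. It remains to check that $\B^\circ(\F)$ is preserved.

Put $g=1/\rho$. The boundary of the body is an ovaloid if and only if $\nabla^2g+gI>0$. We have $g_t=1/\rho_t=\gamma(g)$, where $\gamma(g)=g(1+tg^p)^{-1/p}$. With $\omega=tg^p/(1+tg^p)\in[0,1)$, differentiation gives
$$\gamma'=\frac\gamma g(1-\omega),\qquad \gamma''=-(p+1)\frac\gamma{g^2}\,\omega(1-\omega).$$
Hence $d\log g_t=(1-\omega)\,d\log g$, so \eqref{eq:slope} is preserved. Moreover,
$$\nabla^2g_t+g_tI=\gamma'\,(\nabla^2g+gI)+\gamma\omega\bigl(I-(p+1)(1-\omega)\,d\log g\otimes d\log g\bigr).$$
The first term is positive definite. The second is nonnegative by \eqref{eq:slope}, since $p+1=d+2$. By the absorption principle, $\B^\circ(\F)\subset\St(\F)$ is a weak equivalence.

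The last assertion of the theorem follows from the factorization $\B^\circ(\F)\subset\B(\F)\to\F$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:types}]
By Theorems \ref{thm:mink} and \ref{thm:eq}, only known facts about $\Diff(S^n)$ and $\F$ are needed.

(A) We have $\Diff(S^n)\simeq O(n+1)$ for $n=2$ by \cite{Sm} and for $n=3$ by \cite{Ha}.

(B) The Morse functions on a closed connected surface with fixed numbers of critical points of each index form a path-connected space (Matveev and Zieschang, see \cite{Ku1}). On $S^2$, when at least three critical points are numbered, the corresponding covering space is homotopy equivalent to $\RR P^3\times\mathbb K$ \cite{Ku2,Ku3}. Weak equivalences pull back along coverings.

(C) The position of the minimum defines an $SO(d)$-equivariant map $\F\to S^{d-1}$, which is therefore a bundle. In a fibre, the position of the maximum ranges over $\RR^{d-1}$. It can be moved to the antipode of the minimum by the M\"obius translations that fix the minimum. Rescale the values, and apply the parametric Morse lemma normalized by the positive square root of the Hessian (taken with the appropriate sign). This deforms compact families to functions that agree with the height function near both poles.

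The fibre is thus weakly equivalent to the space of functions on $S^{d-2}\times[0,1]$ that have no critical points and are standard near the boundary. That space is equivalent to the pseudoisotopy space of $S^{d-2}$ \cite{Ce}. It is contractible for $d=3$ \cite{Sm} and for $d=4$ \cite{Ha}, and it is connected for $d\ge7$ \cite{Ce}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:bar}]
By Theorem \ref{thm:h}(C), applied to a one-point space $X$, we may assume that $\Phi(f)=0$. Consider the hemispherical transform
$$(Hh)(u)=\int_{\langle v,u\rangle\ge0}h(v)\,dv .$$
It is an automorphism of the space of smooth odd functions, and it acts by a nonzero scalar on the spherical harmonics of each odd degree \cite{Ru}. So $h=H^{-1}f$ is smooth and odd, and $\Phi(h)=0$. Consider the bodies $K_{\eps,a}$ with
$$\rho^d=1+\eps\bigl(h+\langle a,u\rangle\bigr),\qquad a\in\RR^d .$$

The function $\eps^{-1}\Phi(\rho^{d+1})$ extends smoothly to $\eps=0$, where it equals a nonzero constant multiple of $a$. By the implicit function theorem there is $a(\eps)\to0$ such that $K=K_{\eps,a(\eps)}$ has its centroid at the origin. For small $\eps>0$ this body is convex, and
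$$V_K=\frac\eps d\,\bigl(f+H\langle a(\eps),\cdot\,\rangle\bigr).$$
The function in brackets tends to the Morse function $f$ in $C^2$. So for small $\eps$ it is Morse, with the same number of critical points of each index.

Finally, a linear function has one antipodal pair of critical points. Creating a cancelling pair of critical points in a small ball, together with the antipodal copy, adds two more antipodal pairs. Hence every odd $k$ occurs.
\end{proof}

\begin{thebibliography}{99}
\bibitem{Ar} V.\,I. Arnold. Topological problems of the theory of wave propagation. Russian Math. Surveys 51:1 (1996), 1--47.
\bibitem{Ta} S. Tabachnikov. Converse Sturm--Hurwitz--Kellogg theorem and related results. J. Fixed Point Theory Appl. 3 (2008), 121--130.
\bibitem{Le} H. Lewy. On the minimum number of domains in which the nodal lines of spherical harmonics divide the sphere. Comm. Partial Differential Equations 2 (1977), 1233--1244.
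\bibitem{Gl} H. Gluck. The generalized Minkowski problem in differential geometry in the large. Ann. of Math. 96 (1972), 245--276.
\bibitem{VD} P.\,L. V\'arkonyi, G. Domokos. Static equilibria of rigid bodies: dice, pebbles, and the Poincar\'e--Hopf theorem. J. Nonlinear Sci. 16 (2006), 255--281.
\bibitem{DLS} G. Domokos, Z. L\'angi, T. Szab\'o. A topological classification of convex bodies. Geom. Dedicata 182 (2016), 95--116.
\bibitem{DHL} G. Domokos, P. Holmes, Z. L\'angi. A genealogy of convex solids via local and global bifurcations of gradient vector fields. J. Nonlinear Sci. 26 (2016), 1789--1815.
\bibitem{MTY} S. Myroshnychenko, K. Tatarko, V. Yaskin. Answers to questions of Gr\"unbaum and Loewner. Adv. Math. (2025).
\bibitem{Gr} M. Gromov. Partial Differential Relations. Springer, 1986.
\bibitem{Ku1} E.\,A. Kudryavtseva. Realization of smooth functions on surfaces as height functions. Sb. Math. 190 (1999), 349--405.
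\bibitem{Ku2} E.\,A. Kudryavtseva. On the homotopy type of spaces of Morse functions on surfaces. Sb. Math. 204 (2013), 75--113.
\bibitem{Ku3} E.\,A. Kudryavtseva. The topology of spaces of Morse functions on surfaces. Math. Notes 92 (2012), 219--236.
\bibitem{KW} J.\,L. Kazdan, F.\,W. Warner. Existence and conformal deformation of metrics with prescribed Gaussian and scalar curvatures. Ann. of Math. 101 (1975), 317--331.
\bibitem{PTW} Z. Pat\'akov\'a, M. Tancer, U. Wagner. Barycentric cuts through a convex body. Discrete Comput. Geom. 68 (2022), 1133--1154.
\bibitem{CY} S.-Y. Cheng, S.-T. Yau. On the regularity of the solution of the $n$-dimensional Minkowski problem. Comm. Pure Appl. Math. 29 (1976), 495--516.
\bibitem{Sl} M.\,L. Sloan. An analytical G\"omb\"oc. arXiv:2306.14914.
\bibitem{Sm} S. Smale. Diffeomorphisms of the 2-sphere. Proc. Amer. Math. Soc. 10 (1959), 621--626.
\bibitem{Ha} A. Hatcher. A proof of the Smale conjecture, $\mathrm{Diff}(S^3)\simeq O(4)$. Ann. of Math. 117 (1983), 553--607.
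\bibitem{Ce} J. Cerf. La stratification naturelle des espaces de fonctions diff\'erentiables r\'eelles et le th\'eor\`eme de la pseudo-isotopie. Publ. Math. IH\'ES 39 (1970), 5--173.
\bibitem{Ru} B. Rubin. Inversion and characterization of the hemispherical transform. J. Anal. Math. 77 (1999), 105--128.
\end{thebibliography}

\end{document}
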